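\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}\newcommand{\ep}{\epsilon}\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}\newcommand{\pa}{\partial}
\newcommand{\D}{{\mathrm D}}\newcommand{\les}{\lesssim}
\newcommand{\tq}{\tilde q}\newcommand{\tr}{\tilde r}
\newcommand{\tR}{\tilde R}\newcommand{\tB}{\tilde B}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Angular Regularity]{Sharp Angular Regularity in Weighted
Strichartz Estimates and in the Strauss Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
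We find the exact angular regularity required by the dual trace estimate in
power-weighted $L^r$ spaces, $2\le r<\infty$. This gives weighted Strichartz
estimates which are optimal for the wave equation. As an application, we
treat $\Box u=|u|^p$ for $p$ between the Strauss and the conformal exponents,
in every dimension $n\ge2$. All small data in
$\dot H^{s_c}\times\dot H^{s_c-1}$ with $b$ angular derivatives have global
solutions if and only if $s_c\ge0$ and $b\ge\frac12-s_c$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Radial solutions of the wave equation satisfy better estimates than general
ones, and much of the improvement survives when symmetry is replaced by
smoothness in the angular variable; see Sterbenz \cite{Sb}, Fang-Wang
\cite{FW}, Jiang-Wang-Yu \cite{JWY} and Cho-Lee \cite{CL}. In \cite{FW}, a
weighted $L^2$ trace estimate leads to weighted Strichartz estimates, and from
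there to the Strauss conjecture with data of critical regularity for $n\le4$.
Two questions remain: what is the least angular regularity that suffices, and
what happens when $n\ge5$?

In this paper we answer both. We extend the trace estimate from $L^2$ to $L^r$
with necessary and sufficient conditions, and deduce Strichartz estimates in
which the time norm is taken first. We then prove an inhomogeneous estimate in
the same norms. It involves no derivatives, so the nonlinearity never has to
be differentiated.

We keep the notation of \cite{FW}. Throughout, $n\ge2$, $\D=\sqrt{-\Delta}$,
and $\Lambda_\om=\sqrt{1-\Delta_\om}$, where
$\Delta_\om=\sum_{i<j}\Omega_{ij}^2$ and $\Omega_{ij}=x_i\pa_j-x_j\pa_i$. We write
$$\|g\|_{H^b_\om}=\|\Lambda_\om^bg\|_{L^2(S^{n-1})},\qquad
\|f\|_{\dot H^{s,b}_\om}=\|\D^s\Lambda_\om^bf\|_{L^2(\R^n)},$$
and $\|u\|_{L^r_xL^q_t}=\big\|\,\|u(\cdot,x)\|_{L^q(\R)}\big\|_{L^r(\R^n)}$.
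Our results are expressed through the indices
\begin{equation}\label{indices}
\ka(r)=\frac{n+1}{2r}-\frac{n-1}4,\qquad
b_*(r,\al)=\max\big\{2(\ka(r)-\al),\ \ka(r)-\al,\ -\al\big\}.
\end{equation}
Note that $\ka(2)=\frac12$, and that $\ka$ vanishes at the Stein-Tomas exponent
$r_*=\frac{2(n+1)}{n-1}$.

\vspace{0.3cm}\noindent$\bullet$ {\bf Trace Lemma in $L^r$}\vspace{0.3cm}

\begin{thm}\label{thm-trace}
Let $2\le r<\infty$ and $\al,b\in\R$. The estimate
\begin{equation}\label{trace}
\big\||x|^{-\al}\widehat{g\,d\sigma}\big\|_{L^r(\R^n)}\les\|g\|_{H^b_\om}
\end{equation}
holds for all $g\in C^\infty(S^{n-1})$ if and only if
\begin{equation}\label{cond}
0<\frac nr-\al<\frac{n-1}2\quad\text{and}\quad b\ge b_*(r,\al).
\end{equation}
\end{thm}

\begin{rem}
For $r=2$, \eqref{cond} reads $\frac12<\al<\frac n2$, $b\ge\frac12-\al$. This
case is Theorem 1.1 of \cite{FW}, where the two sides are shown to be
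equivalent for $b=\frac12-\al$. The unweighted case is due to Cho-Guo-Lee
\cite{CGL}. Power weights without angular regularity were studied by
Bloom-Sampson \cite{BS}.
\end{rem}

\vspace{0.3cm}\noindent$\bullet$ {\bf Weighted Strichartz Estimates}\vspace{0.3cm}

\begin{thm}\label{thm-hom}
Let $a>0$, $2\le q,r<\infty$ and $s=\frac n2-\frac nr-\frac aq+\al$. If
\eqref{cond} holds, then
\begin{equation}\label{hom}
\big\||x|^{-\al}e^{it\D^a}f\big\|_{L^r_xL^q_t}\les\|f\|_{\dot H^{s,b}_\om}.
\end{equation}
For $a=1$, the condition \eqref{cond} is also necessary.
\end{thm}

\begin{rem}
For $q=r$, Theorem 1.6 of \cite{FW} and the Sobolev embedding on the sphere
give \eqref{hom} with $b=\frac1r-\al$. This is also the index in \cite{JWY}.
In the range \eqref{cond}, $b_*(r,\al)<\frac1r-\al$ for every $r>2$.
\end{rem}

Let $WF(t)=\int_{-\infty}^t\D^{-1}\sin((t-t')\D)F(t')\,dt'$ be the forward
solution of $\Box u=F$, where $\Box=\pa_t^2-\Delta$.

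\begin{thm}\label{thm-inh}
Let $2<r\le\tr\le\frac{n+1}{n-1}r<\infty$ and $r'<q,\tq<\infty$. Suppose that
\begin{equation}\label{inh-cond}
\frac1q+\frac1{\tq}=\frac{n-1}2\Big(1-\frac1r-\frac1{\tr}\Big),\qquad
\al+\tilde\al=\ka(r)+\ka(\tr)>0,
\end{equation}
and that $\frac nr-\frac{n-1}2<\al<\frac1r$. Then
\begin{equation}\label{inh}
\big\||x|^{-\al}WF\big\|_{L^r_xL^q_t}\les
\big\||x|^{\tilde\al}F\big\|_{L^{\tr'}_xL^{\tq'}_t}.
\end{equation}
\end{thm}

\begin{rem}
This is a weighted, mixed-norm counterpart of the estimate of Harmse \cite{Ha}
and Oberlin \cite{Ob}, which corresponds to the limit $\al=\tilde\al=0$,
$q=r$, $\tq=\tr$. Passing from resolvent bounds to space-time bounds by the
Fourier transform in $t$ is a classical device; see Ruiz-Vega \cite{RV}.
Unweighted $L^r_xL^q_t$ estimates for the wave equation in $\R^3$ were proved
by Beceanu-Goldberg \cite{BG}.
\end{rem}

The proof of Theorem \ref{thm-trace} splits space at $|x|\simeq N^2$, where
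$N$ is the angular frequency. The same splitting gives the endpoint of the
generalized Strichartz estimates.

\begin{prop}\label{prop-end}
Let $2\le q,r<\infty$ and
$\frac{n-1}2(\frac12-\frac1r)<\frac1q<(n-1)(\frac12-\frac1r)$. With
$s=\frac n2-\frac nr-\frac1q$ and $s_{kn}=\frac2q-(n-1)(\frac12-\frac1r)$, we have
$$\|e^{it\D}f\|_{L^q_tL^r_x}\les\|f\|_{\dot H^{s,s_{kn}}_\om}.$$
\end{prop}

\begin{rem}
The estimate with angular regularity strictly above $s_{kn}$ is proved in
\cite{Sb,FW}; see also \cite{JWY,CL}. It fails below $s_{kn}$ \cite{Sb}. Our
proof is a variant of Rodnianski's argument in the appendix of \cite{Sb}.
\end{rem}

\vspace{0.3cm}\noindent$\bullet$ {\bf Application to the Strauss Conjecture}\vspace{0.3cm}

Consider the problem
\begin{equation}\label{slw}
\Box u=F_p(u),\qquad u(0)=f,\quad \pa_tu(0)=g,
\end{equation}
where $F_p(0)=0$ and $|F_p(u)-F_p(v)|\les(|u|+|v|)^{p-1}|u-v|$. Let
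$s_c=\frac n2-\frac2{p-1}$ and $p_{conf}=1+\frac4{n-1}$, and let $p_c$ be the
positive root of $(n-1)p^2-(n+1)p-2=0$.

For $p_c<p<p_{conf}$ and small, smooth, compactly supported data, global
existence in all dimensions was proved by Georgiev-Lindblad-Sogge \cite{GLS};
see also Tataru \cite{Ta} and the survey \cite{WY}. The question of rough data
is raised in \cite{GLS}. For $p\ge p_{conf}$, small data in
$\dot H^{s_c}\times\dot H^{s_c-1}$ were treated by Lindblad-Sogge \cite{LS}.
The next two theorems settle the question for $p_c<p<p_{conf}$ in the spaces
$\dot H^{s_c,b}_\om\times\dot H^{s_c-1,b}_\om$.

\begin{thm}\label{thm-exist}
Let $n\ge2$, $p_c<p<p_{conf}$, $s_c\ge0$ and $b=\frac12-s_c$. If $(f,g)$ is
small enough in $\dot H^{s_c,b}_\om\times\dot H^{s_c-1,b}_\om$, then
\eqref{slw} has a global solution with
$$(u,\pa_tu)\in C(\R;\dot H^{s_c}\times\dot H^{s_c-1}),\qquad u\in X.$$
Here $X\subset L^p_{loc}(\R^{1+n})$ is the space defined in \eqref{XY}. The
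solution is unique in $X$, depends on the data in a Lipschitz manner, and
scatters in $\dot H^{s_c}\times\dot H^{s_c-1}$ as $t\to\pm\infty$.
\end{thm}

\begin{thm}\label{thm-non}
Let $n\ge2$, $p_c<p<p_{conf}$, $F_p(u)=|u|^p$ and $b\ge0$. Suppose that $s_c<0$
or $b<\frac12-s_c$. Then there are $g\in C_c^\infty(\R^n)$, arbitrarily small
in $\dot H^{s_c-1,b}_\om$, such that \eqref{slw} with data $(0,g)$ has no weak
solution in $L^p_{loc}([0,\infty)\times\R^n)$. If $s_c<0$, they can be taken
radial.
\end{thm}

\begin{rem}
Fang-Wang \cite[Theorems 1.12 and 1.13]{FW} obtain global solutions in two cases:
$$s_c>\tfrac1{2n}\ \text{ with }\ b>\tfrac12-s_c,\qquad\text{and}\qquad
n\le4\ \text{ with }\ b=\tfrac1{p-1}.$$
For $n\le4$ see also \cite{HMSSZ,JWY}. In these dimensions $p>p_c$ implies
$s_c>0$, so Theorem \ref{thm-exist} covers both cases with less angular
regularity. For instance, when $n=4$ and $p\to p_c=2$, the index drops from
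$1$ to $\frac12$. In the second case \cite{FW} also shows that the angular
regularity of the data is propagated. We make no such claim for
$b=\frac12-s_c$.
\end{rem}

\begin{rem}
For $n\ge5$ the condition $s_c\ge0$ means $p\ge1+\frac4n$. As far as we know,
this threshold had not been reached even for radial data. The radial results
of \cite{LS,Hi1,Hi2} assume $n\le4$ or $s_c>\frac1{2n}$, and Guo-Wang
\cite{GW} go somewhat below $\frac1{2n}$.
\end{rem}

Section \ref{sec-pre} lists the standard facts that we use. The linear
estimates are proved in Section \ref{sec-lin}, and Theorems \ref{thm-exist}
and \ref{thm-non} in Section \ref{sec-slw}.

\section{Preliminary}\label{sec-pre}

We use polar coordinates $x=\rho\om$, and set $B_R=\{|x|\le R\}$ and
$A_R=\{R\le|x|<2R\}$. Young's inequality on $\mathbb Z$ gives the following
summation principle. An operator $T$ is bounded from $L^{r_1}_x$ to
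$L^{r_2}_x$, $r_1\le r_2$, if for some $\de>0$
\begin{equation}\label{schur}
\|\one_{A_R}T\one_{A_{\tR}}\|\les\min(R/\tR,\tR/R)^\de,\qquad R,\tR\in2^{\mathbb Z}.
\end{equation}
The functions here may take values in spaces $L^q_t$.

For $N=1,2,4,\dots$, we say that $g$ has angular frequency $N$ if it is a sum
of spherical harmonics of degrees $k$ with $N/2\le k+1\le2N$. Let
$g=\sum_NP_Ng$ be a smooth decomposition into such pieces. We have the
Littlewood-Paley inequality \cite{Str}
\begin{equation}\label{LP}
\|g\|_{L^r_\om}\les\Big(\sum_N\|P_Ng\|^2_{L^r_\om}\Big)^{1/2},\qquad2\le r<\infty,
\end{equation}
and, for $g$ of angular frequency $N$, Bernstein's inequality
\begin{equation}\label{bern}
\|g\|_{L^r_\om}\les N^{(n-1)(\frac12-\frac1r)}\|g\|_{L^2_\om},\qquad2\le r\le\infty.
\end{equation}

Write $Eg(x)=\widehat{g\,d\sigma}(x)=\int e^{-ix\cdot\om}g(\om)\,d\sigma(\om)$.
If $g$ is a spherical harmonic of degree $k$, then \cite[Ch.~IV]{SW}
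\begin{equation}\label{bochner}
Eg(\rho\om)=(2\pi)^{\frac n2}i^{-k}\rho^{1-\frac n2}J_\nu(\rho)g(\om),\qquad
\nu=k+\tfrac{n-2}2.
\end{equation}
Uniformly in $\nu\ge0$, the Bessel functions satisfy
\begin{gather}
|J_\nu(\rho)|\le(\rho/2)^\nu/\Gamma(\nu+1),\qquad\rho>0,\label{B1}\\
|J_\nu(\rho)|\les\rho^{-\frac12},\qquad\rho\ge2\nu+1,\label{B2}\\
\Big|J_\nu(\rho)-\sqrt{\tfrac2{\pi\rho}}\cos\big(\rho-\tfrac{\nu\pi}2-\tfrac\pi4\big)\Big|
\les(1+\nu^2)\rho^{-\frac32},\qquad\rho\ge2\nu+1.\label{B3}
\end{gather}
See \cite{Wa} and \cite[Section 2]{CL} for the first two. The third follows
from \eqref{B2} by integrating from infinity the equation
$y''+y=(\nu^2-\frac14)\rho^{-2}y$ for $y=\sqrt\rho J_\nu$.

The Agmon-H\"ormander estimate \cite{AH} is
$\|Eg\|_{L^2(B_R)}\les R^{1/2}\|g\|_{L^2_\om}$, and the Stein-Tomas theorem
\cite{St} is $\|Eg\|_{L^{r_*}}\les\|g\|_{L^2_\om}$. By H\"older's inequality,
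for every ball $B$ of any radius $R>0$ and any center,
\begin{equation}\label{local}
\|Eg\|_{L^r(B)}\les R^{\ka(r)}\|g\|_{L^2_\om},\qquad2\le r\le r_*.
\end{equation}

In the time variable, with $\mathcal F_tv(\tau)=\int e^{it\tau}v(t)\,dt$, we
use the Sobolev inequality and its dual: for $2\le q<\infty$,
\begin{equation}\label{sob}
\|v\|_{L^q}\les\big\||\tau|^{\frac12-\frac1q}\mathcal F_tv\big\|_{L^2},\qquad
\big\||\tau|^{\frac1q-\frac12}\mathcal F_tv\big\|_{L^2}\les\|v\|_{L^{q'}}.
\end{equation}
The Marcinkiewicz multiplier theorem and the Hardy-Littlewood-Sobolev
inequality give the following lemma.

\begin{lem}\label{lem-mult}
Let $1<q,\tq<\infty$ and $\frac1q+\frac1{\tq}<1$. If
$|m(\tau)|+|\tau m'(\tau)|\le|\tau|^{\frac1q+\frac1{\tq}-1}$, then
$e^{i\rho\tau}m(\tau)$ is a Fourier multiplier from $L^{\tq'}(\R)$ to
$L^q(\R)$, with norm bounded independently of $m$ and of $\rho\in\R$.
\end{lem}

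Finally, $\mathcal F_t(WF)(\tau)=G_\tau*\mathcal F_tF(\tau)$, where $G_\tau$ is
the outgoing Helmholtz kernel:
$$G_\tau(x)=\frac i4\Big(\frac\tau{2\pi|x|}\Big)^{\frac{n-2}2}
H^{(1)}_{\frac{n-2}2}(\tau|x|)\quad(\tau>0),\qquad G_{-\tau}=\overline{G_\tau}.$$
By the asymptotics of the Hankel function \cite{Wa},
$G_\tau(x)=e^{i\tau|x|}m(\tau,|x|)$, where, for $\rho$ in a compact subset of
$(0,\infty)$ and all $j,l\ge0$,
\begin{equation}\label{symbol}
|(\tau\pa_\tau)^j\pa_\rho^lm(\tau,\rho)|\les
\begin{cases}|\tau|^{\frac{n-3}2},&|\tau|\ge1,\\ \log(2/|\tau|),&|\tau|\le1.\end{cases}
\end{equation}

\section{Trace Lemma and Weighted Strichartz Estimates}\label{sec-lin}

\subsection{The Trace Lemma in $L^r$}
Here we prove that \eqref{cond} implies \eqref{trace}. Necessity is shown in
Section \ref{sec-hom}. We write $\ka=\ka(r)$, and begin with the region
$|x|\les N^2$.

\begin{lem}\label{lem-near}
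Let $2\le r<\infty$, $\al<\frac nr$ and $(r,\al)\ne(2,\frac12)$. If $g$ has
angular frequency $N$ and $\|g\|_{L^2_\om}=1$, then
$$\big\||x|^{-\al}Eg\big\|_{L^r(|x|\le4nN^2)}\les N^{b_*(r,\al)}.$$
\end{lem}

\begin{proof}
We always have $|Eg|\les1$. If $N\ge4$ and $\rho\le N/16$, the degrees in $g$
satisfy $k\ge N/4\ge4\rho$, and \eqref{B1} gives
$\rho^{1-n/2}|J_\nu(\rho)|\les(\rho/2)^k/k!\le(e/8)^k$. By \eqref{bochner} and
\eqref{bern}, $|Eg|\les e^{-cN}$ on $B_{N/16}$. As $\al<\frac nr$, this ball
contributes $O(N^{-j})$ for every $j$. It remains to treat
$S=\{N/16\le|x|\le4nN^2\}$.

\emph{Case 1: $r\ge r_*$.} We have $|Eg(x)|\les(N/|x|)^{\frac{n-1}2}$. This is
trivial for $|x|\le4nN$, and follows from \eqref{B2} and \eqref{bern}
otherwise. Since $-2\ka r=\frac{n-1}2(r-r_*)$,
$$\big\||x|^{-2\ka}Eg\big\|_{L^r}^r\le\|Eg\|_{L^{r_*}}^{r_*}
\big\||x|^{\frac{n-1}2}Eg\big\|_{L^\infty}^{r-r_*}\les N^{-2\ka r}.$$
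On $S$ we have $|x|^{2\ka-\al}\les N^{2\ka-\al}+N^{4\ka-2\al}$. So $S$
contributes $O(N^{-\al}+N^{2(\ka-\al)})$.

\emph{Case 2: $r<r_*$ and $\al\ne\ka$.} By \eqref{local}, $A_R$ contributes
$O(R^{\ka-\al})$. The sum over dyadic $R$ with $N\les R\les N^2$ is
$O(N^{\ka-\al}+N^{2(\ka-\al)})$.

\emph{Case 3: $2<r<r_*$ and $\al=\ka$.} Now $b_*=0$, and it suffices to show
that $T=|x|^{-\ka}EE^*|x|^{-\ka}$ maps $L^{r'}$ to $L^r$. By \eqref{local},
the pieces $\one_{A_R}T\one_{A_{\tR}}$ are uniformly bounded. Let $R\ge4\tR$.
The operator $\one_{A_R}EE^*\one_{A_{\tR}}$ has norm $O((R\tR)^{1/2})$ on
$L^2$. Its kernel is $\widehat{d\sigma}(x-y)=O(R^{-\frac{n-1}2})$. Since
$\frac1r-\ka=\frac{n-1}2(\frac12-\frac1r)$, interpolation gives
$$\|\one_{A_R}T\one_{A_{\tR}}\|_{L^{r'}\to L^r}\les
(R\tR)^{\frac1r-\ka}R^{-(n-1)(\frac12-\frac1r)}
=(\tR/R)^{\frac{n-1}2(\frac12-\frac1r)}.$$
The case $\tR\ge4R$ follows by duality, and \eqref{schur} applies.
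\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm-trace}]
The operator $E$ commutes with $P_N$. By \eqref{LP} and Minkowski's
inequality, we may therefore take $g$ as in Lemma \ref{lem-near}, and prove the
bound $N^{b_*}$. For $R\ge4nN$, \eqref{B2} and \eqref{bern} give
\begin{equation}\label{far}
\big\||x|^{-\al}Eg\big\|_{L^r(A_R)}\les
R^{\frac nr-\al-\frac{n-1}2}N^{(n-1)(\frac12-\frac1r)}
=\Big(\frac R{N^2}\Big)^{\frac nr-\al-\frac{n-1}2}N^{2(\ka-\al)}.
\end{equation}
By \eqref{cond}, the sum over $R=2^j\cdot4nN^2$, $j\ge0$, is
$O(N^{2(\ka-\al)})$. Lemma \ref{lem-near} covers the remaining region.
\end{proof}

For the endpoint $s_c=0$ of Theorem \ref{thm-exist}, we need to go beyond the
range \eqref{cond}. This is possible after subtracting the leading term at
infinity,
$$E_\infty g(\rho\om)=\Big(\frac{2\pi}\rho\Big)^{\frac{n-1}2}
\sum_\pm e^{\mp i(\rho-\frac{n-1}4\pi)}g(\pm\om).$$

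\begin{lem}\label{lem-beyond}
If $2\le r\le r_*$ and $\frac{n-1}2<\frac nr-\al<\frac{n+1}2$, then
$$\big\||x|^{-\al}(E-E_\infty)g\big\|_{L^r}\les\|g\|_{H^{2(\ka-\al)}_\om}.$$
\end{lem}

\begin{proof}
Since $\al<\frac nr-\frac{n-1}2\le\ka$ and $\ka\ge0$, we have
$b_*=2(\ka-\al)$. Take $g$ as before. The operator $E_\infty$ is obtained from
\eqref{bochner} by replacing $J_\nu$ with the main term in \eqref{B3}. Hence,
for $R\ge4nN^2$, $(E-E_\infty)g$ satisfies \eqref{far} with an extra factor
$N^2/R$. This is summable because $\frac nr-\al<\frac{n+1}2$.

On $|x|\le4nN^2$ we estimate the two terms separately. Lemma \ref{lem-near}
applies to $Eg$. By \eqref{bern}, $E_\infty g$ satisfies \eqref{far} for all
$R>0$, and this is summable over dyadic $R\les N^2$ because
$\frac nr-\al>\frac{n-1}2$.
\end{proof}

\subsection{Homogeneous Estimates}\label{sec-hom}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm-hom}]
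By density, let $\hat f\in C_c^\infty(\R^n\setminus\{0\})$. Then
\begin{equation}\label{polar}
e^{it\D^a}f(x)=(2\pi)^{-n}\int_0^\infty e^{it\la^a}
E[\hat f(\la\,\cdot)](-\la x)\,\la^{n-1}d\la.
\end{equation}
For fixed $x$, \eqref{sob} and the substitution $|\tau|=\la^a$ give
$$\|e^{it\D^a}f(x)\|_{L^q_t}^2\les\int_0^\infty
\big|E[\hat f(\la\,\cdot)](-\la x)\big|^2\la^{2n-1-\frac{2a}q}d\la.$$
By Minkowski's inequality, scaling and \eqref{trace},
$$\big\||x|^{-\al}e^{it\D^a}f\big\|^2_{L^r_xL^q_t}\les\int_0^\infty
\|\hat f(\la\,\cdot)\|_{H^b_\om}^2\,\la^{2n-1-\frac{2a}q+2\al-\frac{2n}r}d\la.$$
The exponent of $\la$ is $2s+n-1$, and $\Lambda_\om$ commutes with the Fourier
transform. This proves \eqref{hom}.
\end{proof}

This argument shows that \eqref{trace} implies \eqref{hom} for any $\al,b$.
It therefore suffices to prove necessity for \eqref{hom} with $a=1$.

\begin{proof}[Proof of necessity in Theorems \ref{thm-trace} and \ref{thm-hom}]
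Let $u=e^{it\D}f$. First take $\hat f\ge0$ radial, nonzero and in
$C_c^\infty(\R^n\setminus\{0\})$. Then $\|u(\cdot,x)\|_{L^q}\gtrsim1$ near
$x=0$. By \eqref{polar} and \eqref{B3}, for $t\ge0$ and large $|x|$,
$$u(t,x)=|x|^{-\frac{n-1}2}\big(v(t-|x|)+O(|x|^{-1})\big)$$
with a nonzero Schwartz function $v$. Thus $0<\frac nr-\al<\frac{n-1}2$ is
necessary.

Next we use translated Knapp examples. Write $\xi=(\xi_1,\xi')$. Fix nonzero,
nonnegative $\chi\in C_c^\infty(1,2)$ and $\psi\in C_c^\infty(\R^{n-1})$, and set
$$\hat f(\xi)=M^{\frac{n-1}2}\chi(\xi_1)\psi(M\xi')e^{-iN\xi_2},$$
where $M\ge1$, and $N=0$ or $N\ge M^2$. Then $\|f\|_{L^2}\simeq1$, and
$|u|\gtrsim M^{-\frac{n-1}2}$ on the set
$$|t+x_1|\le c,\qquad cM^2\le x_1\le2cM^2,\qquad|x'-Ne_2|\le cM,$$
for small $c>0$. So the left side of \eqref{hom} is
$\gtrsim\max(N,M^2)^{-\al}M^{2\ka}$.

We claim that $\|f\|_{\dot H^{s,b}_\om}\les M^{\max(b,0)}$ if $N=0$, and that
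$\|f\|_{\dot H^{s,b}_\om}\les N^b$ if $N\ge M^2$. Each $\Omega_{ij}$ applied to
$\hat f$ costs a factor $M+N$, so only the case $b<0$, $N\ge M^2$ needs an
argument. On the support of $\hat f$ we have $\Omega_{12}\xi_2=\xi_1\simeq1$.
Pair $\hat f$ with a function of angular frequency $K$, and integrate by parts
$j$ times with $\Omega_{12}$. This gives $\|P_Kf\|_{L^2}\les((K+M)/N)^j$. Since
$M\le N^{1/2}$, the claim follows for $j$ large.

Taking $M=1$ and $N\to\infty$, we get $b\ge-\al$. Taking $N=M^2\to\infty$, we
get $b\ge\ka-\al$. Taking $N=0$ and $M\to\infty$, we get
$\max(b,0)\ge2(\ka-\al)$. Together these give $b\ge b_*(r,\al)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-end}]
Put $\vartheta=(n-1)(\frac12-\frac1r)$. By Littlewood-Paley theory in $\R^n$,
\eqref{LP} and scaling, we may assume that $f$ has unit frequency, angular
frequency $N$, and $\|f\|_{L^2}=1$. Let $u=e^{it\D}f$, let $P$ be a smooth
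cutoff to unit frequencies, and let $R\ge1$.

By the dispersive estimate, $\one_{B_R}e^{it\D}P^2\one_{B_R}$ maps $L^{r'}$ to
$L^r$ with norm $O((1+|t|)^{-\vartheta})$. For $|t|\ge4R$ the norm is
$O(|t|^{-j})$ for every $j$, by nonstationary phase. As a function of $t$, this
norm is $O(R^{\frac2q-\vartheta})$ in $L^{q/2}$, because $\vartheta<\frac2q$.
The $TT^*$ argument and Young's inequality, used for the exponents $r$ and
$2$, give
$$\|u\|_{L^q_tL^r(B_R)}\les R^{s_{kn}/2},\qquad
\|(u,\nabla u)\|_{L^q_tL^2(B_R)}\les R^{1/q}.$$
The first bound shows that $B_{N^2}$ contributes $O(N^{s_{kn}})$. By
\eqref{bern} and the one-dimensional Sobolev embedding in $\rho$,
$$\|u\|_{L^q_tL^r(A_R)}\les(N/R)^\vartheta\|(u,\nabla u)\|_{L^q_tL^2(A_R)}
\les N^\vartheta R^{\frac1q-\vartheta}.$$
As $\vartheta>\frac1q$, the sum over dyadic $R\ge N^2$ is also $O(N^{s_{kn}})$.
\end{proof}

\subsection{Inhomogeneous Estimates}
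We first estimate $W$ between separated sets. Let $B$ and $\tB$ be measurable
sets of diameters $\les R$ and $\les\tR$, such that
\begin{equation}\label{sep}
|x-y|\simeq M:=\max(R,\tR)\qquad\text{for }x\in B,\ y\in\tB.
\end{equation}
The following lemma is a local resolvent bound of the type found in
\cite{AH,RV}. Its proof is the restriction argument in Fefferman \cite{Fe}.

\begin{lem}\label{lem-res}
If $M=1$, $|\tau|\ge1$ and $2\le\ell\le r_*$, then
$$\|G_\tau*(\one_{\tB}v)\|_{L^2(B)}\les R^{\frac12}\tR^{\ka(\ell)}
|\tau|^{-1+\frac{n-1}2(\frac12-\frac1\ell)}\|v\|_{L^{\ell'}}.$$
\end{lem}

\begin{proof}
We may assume $\tau\ge1$. By \eqref{sep}, $G_\tau$ can be replaced by
$K=\psi(|x|)G_\tau$ with a fixed $\psi\in C_c^\infty(0,\infty)$. For every $j$,
$$|\hat K(\xi)|=\Big|\int e^{i\tau\rho}\,\widehat{d\sigma}(\rho\xi)\,
m(\tau,\rho)\psi(\rho)\rho^{n-1}d\rho\Big|
\les\tau^{-1}\big(1+\big||\xi|-\tau\big|\big)^{-j}.$$
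This follows from \eqref{symbol} by integration by parts in $\rho$. For
$|\xi|\le\tau/2$ we integrate directly. For $|\xi|\ge\tau/2$ we first write
$\widehat{d\sigma}(\rho\xi)=\sum_\pm e^{\pm i\rho|\xi|}c_\pm(\rho|\xi|)$, with
symbols $c_\pm$ of order $-\frac{n-1}2$.

Let $v,w$ be supported in $\tB,B$ respectively. The dual of \eqref{local},
rescaled, gives for all $\la>0$
$$\|\hat v(\la\,\cdot)\|_{L^2_\om}\les\la^{-\frac n\ell}(\la\tR)^{\ka(\ell)}\|v\|_{L^{\ell'}},
\qquad\|\hat w(\la\,\cdot)\|_{L^2_\om}\les\la^{-\frac n2}(\la R)^{\frac12}\|w\|_{L^2}.$$
By Plancherel's theorem in polar coordinates,
$$|\langle K*v,w\rangle|\les R^{\frac12}\tR^{\ka(\ell)}\|v\|_{L^{\ell'}}\|w\|_{L^2}
\int_0^\infty\frac{\la^{\frac{n-1}2(\frac12-\frac1\ell)}}{\tau(1+|\la-\tau|)^j}\,d\la,$$
and the lemma follows.
\end{proof}

\begin{lem}\label{lem-sep}
Let $q,\tq,r,\tr$ be as in Theorem \ref{thm-inh}, and put
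$\mu=\frac{n+1}{2\tr}-\frac{n-1}{2r}\in[0,\frac1{\tr}]$. Under \eqref{sep},
\begin{equation}\label{sep-est}
\|\one_BW(\one_{\tB}F)\|_{L^r_xL^q_t}\les
R^{\frac1r}\tR^\mu M^{-(n-1)(\frac12-\frac1r)}\|F\|_{L^{\tr'}_xL^{\tq'}_t}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{inh-cond}, we have $\frac1q+\frac1{\tq}<\frac{n-1}{n+1}<1$ and
\begin{equation}\label{degree}
\frac1r+\mu-(n-1)\Big(\frac12-\frac1r\Big)=\ka(r)+\ka(\tr)
=2+\frac nr+\frac1q-\frac n{\tr'}-\frac1{\tq'}.
\end{equation}
So \eqref{sep-est} is scale invariant, and we assume $M=1$. Fix
$\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$.

By \eqref{symbol} and Lemma \ref{lem-mult}, the part of $\one_BW\one_{\tB}$
with kernel $\chi(\tau)G_\tau(x-y)$ maps $L^1_xL^{\tq'}_t$ to
$L^\infty_xL^q_t$. By H\"older's inequality, its norm in \eqref{sep-est} is
$\les R^{n/r}\tR^{n/\tr}\le R^{1/r}\tR^\mu$.

For the rest we use complex interpolation. Let $\theta=1-\frac2r$ and
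$\ell=2\tr/r\in[2,r_*]$. We can write
$$\Big(\frac1q,\frac1{\tq}\Big)=(1-\theta)\Big(\frac1{q_0},\frac1{\tq_0}\Big)
+\theta\Big(\frac1{q_1},\frac1{\tq_1}\Big),$$
with the first point on the right in the square $(0,\frac12)^2$, and the
second in the triangle $\{y_1,y_2>0,\ y_1+y_2<1\}$. Indeed, such combinations
fill the pentagon $\{0<y_1,y_2<1/r',\ y_1+y_2<1\}$. Put
$$z_0=\frac1{q_0}+\frac1{\tq_0}-\frac{n-1}2\Big(\frac12-\frac1\ell\Big),\qquad
z_1=\frac1{q_1}+\frac1{\tq_1}-\frac{n-1}2.$$
Then $(1-\theta)z_0+\theta z_1=0$ by \eqref{inh-cond}. For $L\ge2$, define the
analytic family $T_\zeta$ by
$$\mathcal F_t(T_\zeta F)=\big(\chi(\tau/L)-\chi(\tau)\big)
|\tau|^{(1-\zeta)z_0+\zeta z_1}\,\one_B\,G_\tau*(\one_{\tB}\mathcal F_tF).$$
If $\operatorname{Re}\zeta=0$, then \eqref{sob}, Lemma \ref{lem-res} and
Minkowski's inequality (note that $\ell'\le2$) give
\begin{align*}
\|T_\zeta F\|_{L^2_xL^{q_0}_t}
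&\les R^{\frac12}\tR^{\ka(\ell)}
\big\||\tau|^{\frac1{\tq_0}-\frac12}\mathcal F_tF\big\|_{L^2_\tau L^{\ell'}_x}
\les R^{\frac12}\tR^{\ka(\ell)}\|F\|_{L^{\ell'}_xL^{\tq_0'}_t}.
\end{align*}
If $\operatorname{Re}\zeta=1$, we apply \eqref{symbol} and Lemma
\ref{lem-mult} for each pair $x,y$. Since
$z_1+\frac{n-3}2=\frac1{q_1}+\frac1{\tq_1}-1$, we get
$$\|T_\zeta F\|_{L^\infty_xL^{q_1}_t}\les(1+|\zeta|)\|F\|_{L^1_xL^{\tq_1'}_t}.$$
Both bounds are uniform in $L$. We have $\frac{1-\theta}2=\frac1r$,
$\frac{1-\theta}\ell=\frac1{\tr}$ and $(1-\theta)\ka(\ell)=\mu$. By Stein's
interpolation theorem in mixed-norm spaces \cite{BP}, $T_\theta$ satisfies
\eqref{sep-est}. It remains to let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-inh}]
It suffices to bound $\langle WF,H\rangle$ for smooth $F,H$ with compact
support in $x\ne0$. Written in terms of $G_\tau(x-y)$, this pairing is an
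absolutely convergent integral in $(\tau,x,y)$, which justifies the
decompositions below. We verify \eqref{schur} for
$T=|x|^{-\al}W|x|^{-\tilde\al}$, noting that $\tr'<r$.

If $R\ge4\tR$ or $\tR\ge4R$, Lemma \ref{lem-sep} applies to $A_R$ and
$A_{\tR}$. By \eqref{degree} and \eqref{inh-cond},
$$\|\one_{A_R}T\one_{A_{\tR}}\|\les
\begin{cases}(\tR/R)^{\al+\frac{n-1}2-\frac nr},&R\ge4\tR,\\
(R/\tR)^{\frac1r-\al},&\tR\ge4R.\end{cases}$$
Both exponents are positive by hypothesis.

If $R\simeq\tR$, we use a Whitney decomposition, as Foschi \cite{Fo} does in
the time variable. The set $\{x\ne y\}$ is a disjoint union of products
$Q\times\tilde Q$ of dyadic cubes with a common side $M$ and distance
$\simeq M$, and each cube occurs in $O(1)$ products. Only $M\les R$ contributes
to $\one_{A_R}W\one_{A_{\tR}}$. By Lemma \ref{lem-sep} and \eqref{degree}, each
$\one_QW\one_{\tilde Q}$ has norm $O(M^{\al+\tilde\al})$. Since $\tr'<r$, so
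does their sum for fixed $M$. As $\al+\tilde\al>0$,
$$\|\one_{A_R}T\one_{A_{\tR}}\|\les
R^{-\al-\tilde\al}\sum_{M\les R}M^{\al+\tilde\al}\les1.$$
This proves \eqref{inh}.
\end{proof}

\section{The Strauss Conjecture with Minimal Angular Regularity}\label{sec-slw}

In this section $p_c<p<p_{conf}$. Put $h=\frac{(n-1)(p-1)}2$ and
$\ga=\frac12-s_c=\frac{2-h}{p-1}$. The assumption on $p$ is equivalent to
$1+\frac1p<h<2$, that is, to $0<\ga<\frac1p$.

\subsection{The Solution Space}
To an exponent $r$ we attach $q,\be,\tq,\tr$ by
$$\frac1q=\frac1{p-1}-\frac{n-1}{2r},\qquad\be=\frac1q-\frac1r,\qquad
\tq'=\frac qp,\qquad\tr'=\frac rp,$$
and the norms
$$\|u\|_{X_r}=\big\||x|^\be u\big\|_{L^r_xL^q_t},\qquad
\|F\|_{Y_r}=\big\||x|^{p\be}F\big\|_{L^{\tr'}_xL^{\tq'}_t}.$$
Thus $\||u|^p\|_{Y_r}=\|u\|^p_{X_r}$. Direct computation gives
\begin{align}
\frac1q+\frac{n-1}{2r}&=\frac1{p-1},&
\frac1{\tq}+\frac{n-1}{2\tr}&=\frac{n-1}2-\frac1{p-1},\label{I1}\\
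\ka(r)+\be&=\frac\ga2,&\ka(\tr)-p\be&=-\frac\ga2,\label{I2}\\
\frac nr+\be&=\frac{n-1}2+\ga-\frac1q,&
\frac n{\tr}-p\be&=\frac{n-1}2-\ga-\frac1{\tq}.\label{I3}
\end{align}
Let $r_0=\frac h{h-1}$ and $r_1=\frac{(n+1)(p-1)}2$. Then $\frac1q-\ga$ has the
sign of $r-r_0$, and $\be$ has the sign of $r-r_1$. We call $r$
\emph{admissible} if
$$r>\max(2,r_1),\qquad\frac{n-1}{n+1}<r-p<1,\qquad q>p.$$
This is an open condition. Since $r/\tr=r-p$, an admissible $r$ satisfies
\begin{equation}\label{adm}
\be>0,\qquad p<q<r<r_*,\qquad2<r<\tr<\tfrac{n+1}{n-1}r,\qquad\tr<\tq<\infty.
\end{equation}

\begin{lem}\label{lem-exp}
If $s_c>0$, there is an admissible $r$ with $\ga<\frac1q<\frac12$. If $s_c=0$,
then $r_0$ is admissible, and the corresponding $q$ equals $2$.
\end{lem}

\begin{proof}
Let $\bar r=\max(r_0,r_1)$. From $1+\frac1p<h<2$ we get $2<r_0<p+1$ and
$r_1=p-1+h<p+1$. Moreover,
$$r_0-p=\frac1{h-1}-\frac{2h}{n-1},\qquad r_1-p=h-1.$$
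The first expression decreases in $h$, the second increases, and both equal
$\frac{n-1}{n+1}$ at $h=\frac{2n}{n+1}$. Hence $\bar r-p\ge\frac{n-1}{n+1}$.

At $r=\bar r$ we have $q=1/\ga$ if $\bar r=r_0$, and $q=\bar r$ otherwise. If
$s_c>0$, then $q>\max(2,p)$ in both cases, and every $r$ slightly larger than
$\bar r$ has the required properties.

If $s_c=0$, then $h=\frac{2(n-1)}n<\frac{2n}{n+1}$. So $r_0>r_1$ and
$r_0-p>\frac{n-1}{n+1}$. At $r=r_0$ we have $q=1/\ga=2>p$.
\end{proof}

If $s_c>0$, let $r_+=r_-$ be the exponent given by the lemma. If $s_c=0$,
define $r_-<r_0<r_+$ by
\begin{equation}\label{rpm}
\frac1{q_\pm}=\frac12\pm\de,\qquad\text{that is,}\qquad
\frac1{r_\pm}=\frac1{r_0}\mp\frac{2\de}{n-1}.
\end{equation}
We take $\de>0$ so small that $r_\pm$ are admissible and
\begin{equation}\label{cross}
q_+>r_+',\qquad r_+<\tr_\pm<\tfrac{n+1}{n-1}r_+,\qquad p\be_\pm>\be_+.
\end{equation}
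This is possible by \eqref{adm} and continuity. When $s_c>0$, \eqref{cross}
holds automatically. In both cases $\frac1{q_+}>\ga$ and $q_->2$. We define
\begin{equation}\label{XY}
X=X_{r_-}+X_{r_+},\qquad Y=Y_{r_-}+Y_{r_+}.
\end{equation}
These are Banach lattices of measurable functions on $\R^{1+n}$.

\subsection{Linear Estimates in the Solution Space}

\begin{lem}\label{lem-free}
If $s_c\ge0$, then $\|e^{\pm it\D}f\|_X\les\|f\|_{\dot H^{s_c,\ga}_\om}$.
\end{lem}

\begin{proof}
By time reflection it suffices to consider $e^{it\D}$. Suppose first that
$s_c>0$. We apply Theorem \ref{thm-hom} with $\al=-\be$. By \eqref{I3},
$0<\frac nr+\be<\frac{n-1}2$ and $s=s_c$. By \eqref{I2} and $\ka(r)>0$,
$b_*(r,-\be)=\max(\ga,\frac\ga2,\be)=\ga$. This proves the lemma in that case.

Now let $s_c=0$, so that $\ga=\frac12$ and $r_0=\frac{2(n-1)}{n-2}$. In
\eqref{polar} write $E=(E-E_\infty)+E_\infty$. By \eqref{I3},
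$\frac n{r_-}+\be_-=\frac{n-1}2+\de$. So we may repeat the proof of Theorem
\ref{thm-hom} with Lemma \ref{lem-beyond} in place of \eqref{trace}. By
\eqref{I2}, this bounds the contribution of $E-E_\infty$ in $X_{r_-}$ by
$\|f\|_{\dot H^{0,1/2}_\om}$.

The contribution of $E_\infty$ is a linear combination of the two functions
$$U(t,\rho\om)=\rho^{-\frac{n-1}2}\Phi(t+\iota\rho,\om),\qquad
\Phi(t,\om)=\int_0^\infty e^{it\la}\la^{\frac{n-1}2}\hat f(\iota\la\om)\,d\la,$$
where $\iota=\pm1$. By Plancherel's theorem, Minkowski's inequality and the
embedding $H^{1/2}_\om\subset L^{r_0}_\om$, we have
$\|\Phi\|_{L^{r_0}_\om L^2_t}\les\|f\|_{\dot H^{0,1/2}_\om}$. It remains to
show that $\|U\|_X\les1$ whenever $\|\Phi\|_{L^{r_0}_\om L^2_t}=1$.

Let $A(\om)=\|\Phi(\cdot,\om)\|_{L^2}$. Where $A\ne0$, put
$$\phi=\Phi/A,\qquad T=\rho A^{-\frac{2r_0}{n-1}},\qquad
\phi_+=\phi\,\one_{\{T^{1/2}|\phi|>1\}},\qquad\phi_-=\phi-\phi_+.$$
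This splits $U=U_++U_-$. The quantities
$a_\pm(T,\om)=T^{\mp\de}\|\phi_\pm\|_{L^{q_\pm}_t}$ satisfy
$$a_\pm^{q_\pm}=\int_{\{\phi_\pm\ne0\}}|\phi|^2\big(T^{\frac12}|\phi|\big)^{q_\pm-2}dt\le1,
\qquad\int_0^\infty a_\pm^{q_\pm}\frac{dT}T=\frac2{|q_\pm-2|},$$
because $q_+<2<q_-$. Since $r_\pm>q_\pm$, it follows that
$\int_0^\infty a_\pm^{r_\pm}\frac{dT}T\les1$. By \eqref{rpm},
$\rho^{\mp\de}A=T^{\mp\de}A^{r_0/r_\pm}$. Using \eqref{I3}, we conclude that
\begin{align*}
\|U_\pm\|_{X_{r_\pm}}^{r_\pm}
&=\int_{S^{n-1}}\int_0^\infty\big(\rho^{\mp\de}A\|\phi_\pm\|_{L^{q_\pm}_t}\big)^{r_\pm}
\frac{d\rho}\rho\,d\sigma\\
&=\int_{S^{n-1}}A^{r_0}\int_0^\infty a_\pm^{r_\pm}\frac{dT}T\,d\sigma\les1.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem-duh}
Let $s_c\ge0$ and $IF(t)=\int_0^t\D^{-1}\sin((t-t')\D)F(t')\,dt'$. Then
$Y\subset L^1_{loc}$, and
$$\|IF\|_X+\sup_t\|(IF,\pa_tIF)(t)\|_{\dot H^{s_c}\times\dot H^{s_c-1}}\les\|F\|_Y.$$
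Moreover, for $F\in Y$ the pair $(IF,\pa_tIF)$ is continuous and scatters in
$\dot H^{s_c}\times\dot H^{s_c-1}$.
\end{lem}

\begin{proof}
We apply Theorem \ref{thm-inh} with
$$(q,r,\al)=(q_+,r_+,-\be_+),\qquad(\tq,\tr,\tilde\al)=(\tq_\pm,\tr_\pm,p\be_\pm).$$
The two equalities in \eqref{inh-cond} follow from \eqref{I1} and \eqref{I2}.
The inequality $\al>\frac nr-\frac{n-1}2$ follows from \eqref{I3} and
$\frac1{q_+}>\ga$. The other hypotheses follow from \eqref{adm} and
\eqref{cross}. So $W$ maps $Y$ to $X_{r_+}$. For $t\ge0$ we have
$IF=W(\one_{t\ge0}F)$, and $t\le0$ is symmetric. This gives the bound in $X$.

Next we apply Theorem \ref{thm-hom} with the exponents $(\tq,\tr,p\be)$
attached to $r=r_\pm$. By \eqref{I3} and \eqref{I1},
$$0<\frac1{p-1}-\ga<\frac n{\tr}-p\be<\frac{n-1}2,\qquad s=\frac12+\ga=1-s_c.$$
In particular $|x|^{-p\be}\in L^{\tr}_{loc}$, so $Y\subset L^1_{loc}$. By
\eqref{I2}, $b_*(\tr,p\be)=\max(-\ga,-\frac\ga2,-p\be)<0$, and we may take
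$b=0$. The dual of \eqref{hom} reads, for any interval $J$,
$$\Big\|\int_Je^{\pm it\D}F(t)\,dt\Big\|_{\dot H^{s_c-1}}\les\|\one_J(t)F\|_Y.$$
This gives the bound in $\dot H^{s_c}\times\dot H^{s_c-1}$. All exponents are
finite, so by dominated convergence the right side tends to $0$ when $J$
shrinks to a point or moves to $\pm\infty$. Continuity and scattering follow.
\end{proof}

\subsection{Global Existence}

\begin{proof}[Proof of Theorem \ref{thm-exist}]
Since $|u_-+u_+|^p\les|u_-|^p+|u_+|^p$ and $Y$ is a lattice, we have
$\||u|^p\|_Y\les\|u\|_X^p$. In particular $X\subset L^p_{loc}$. From
$|u|^{p-1}|w|\le|u|^p+|w|^p$ and homogeneity in $u$ and $w$ separately, we get
$\||u|^{p-1}w\|_Y\les\|u\|_X^{p-1}\|w\|_X$. Hence
\begin{equation}\label{lip}
\|F_p(u)-F_p(v)\|_Y\les(\|u\|_X+\|v\|_X)^{p-1}\|u-v\|_X.
\end{equation}
Let the data have norm at most $\ep$. By Lemmas \ref{lem-free} and
\ref{lem-duh} and \eqref{lip}, the map
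$$u\mapsto\cos(t\D)f+\D^{-1}\sin(t\D)g+IF_p(u)$$
is a contraction of $\{\|u\|_X\le C\ep\}$ when $\ep$ is small. Its fixed point
solves \eqref{slw}, and Lemma \ref{lem-duh} gives continuity and scattering.
The same estimates show that the solution, measured in $X$ and in
$L^\infty_t(\dot H^{s_c}\times\dot H^{s_c-1})$, is a Lipschitz function of the
data.

For uniqueness, let $u,v\in X$ be solutions with the same data which agree on
$[0,T]$, $T\ge0$. On $J=[T,T+\eta]$, Lemma \ref{lem-duh} and \eqref{lip} give
$$\|\one_J(u-v)\|_X\les(\|\one_Ju\|_X+\|\one_Jv\|_X)^{p-1}\|\one_J(u-v)\|_X.$$
The first factor on the right tends to $0$ with $\eta$, so $u=v$ on $J$ for
small $\eta$. Thus $u=v$ for all $t\ge0$, and likewise for $t\le0$.
\end{proof}

\subsection{Sharpness}
We use the test function method (see \cite{MP}). The use of Lorentz
transformations to produce counterexamples for $p<p_{conf}$ goes back to
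Lindblad-Sogge \cite{LS}.

\begin{proof}[Proof of Theorem \ref{thm-non}]
A weak solution with data $(0,g)$ satisfies, for all real
$\phi\in C_c^\infty(\R^{1+n})$,
\begin{equation}\label{weak}
\int g\,\phi(0,x)\,dx+\iint_{t>0}|u|^p\phi=\iint_{t>0}u\,\Box\phi.
\end{equation}
Let $\phi=\psi^k$, with $\psi\in C_c^\infty$, $0\le\psi\le1$ and an integer
$k\ge2p'$. Then $|\Box\phi|\le C_1\phi^{1/p}$, and Young's inequality gives
\begin{equation}\label{test}
\int g\,\phi(0,x)\,dx+\frac12\iint_{t>0}|u|^p\phi\le C_2,
\end{equation}
where $C_2$ depends only on $p$, $C_1$ and the measure of the support of $\phi$.

\emph{Case 1: $s_c\ge0$ and $b<\ga$.} Fix $\Phi=\psi^k$ as above with
$\psi(0)>0$. For $\la\ge1$, put
$$\phi_\la(t,x)=\Phi\big(\la(x_1-t),\la^{-1}(x_1+t),x'\big).$$
These functions are Lorentz transforms of $\phi_1$, so \eqref{test} holds for
them with $C_2$ independent of $\la$. Let $\Phi_0(y)=\Phi(y_1,0,y')$ and
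$$g(x)=-A\la\,(\pa_1^2\Phi_0)(\la x_1,x').$$
Then $\int g\,\phi_\la(0,x)\,dx\to A\|\pa_1\Phi_0\|_{L^2}^2$ as
$\la\to\infty$. We fix $A$ so that this limit exceeds $C_2$. By \eqref{test},
there is no global weak solution for large $\la$.

With $\eta=(\xi_1/\la,\xi')$ we have $\hat g(\xi)=A\eta_1^2\hat\Phi_0(\eta)$, and so
$$|\hat g|+\la^{-1}|\Omega_{ij}\hat g|\les|\eta_1|(1+|\eta|)^{-n-1}.$$
Since $|\xi|^{s_c-1}\le(\la|\eta_1|)^{s_c-1}$, we get
$\|g\|_{\dot H^{s_c-1,j}_\om}\les\la^{j-\ga}$ for $j=0,1$. By interpolation,
$\|g\|_{\dot H^{s_c-1,b}_\om}\les\la^{b-\ga}\to0$.

\emph{Case 2: $s_c<0$.} Fix a real, radial, nonzero
$\varphi\in C_c^\infty(\{1<|x|<2\})$. For $\la\ge A\ge1$, put
$$w(x)=\varphi(x)\cos(\la|x|),\qquad g=-A\la^{-1}\Delta w.$$
Since $g$ is radial and $0<s_c+1<1$,
$$\|g\|_{\dot H^{s_c-1,b}_\om}=A\la^{-1}\|w\|_{\dot H^{s_c+1}}\les A\la^{s_c},$$
which tends to $0$ as $\la\to\infty$ with $A$ fixed.

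Suppose that a global weak solution exists. Use \eqref{test} with a fixed
$\psi$ equal to $1$ on $K=[0,1]\times B_2$. Since
$\int g\,\phi(0,x)\,dx=O(A/\la)=O(1)$, we get $\|u\|_{L^p(K)}\le C$, with $C$
independent of $A$ and $\la$. Now use \eqref{weak} with
$$\phi=\chi(t)\varphi(x)\cos(\la(|x|-t)),\qquad\chi\in C_c^\infty(-1,1),\quad\chi(0)=1.$$
The terms of order $\la^2$ in $\Box\phi$ cancel, so $|\Box\phi|\les\la$. Hence
$$A\la^{-1}\|\nabla w\|_{L^2}^2=\int gw\,dx\le C'\la,$$
with $C'$ independent of $A$ and $\la$. But
$\la^{-2}\|\nabla w\|_{L^2}^2\to\frac12\|\varphi\|_{L^2}^2$ as $\la\to\infty$.
If we fix $A>2C'/\|\varphi\|_{L^2}^2$, this is a contradiction for all large
$\la$.
\end{proof}

\end{document}
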